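# Linear discrepancy: $n^{1-\varepsilon}$ hardness and a polynomial-factor approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear discrepancy of a matrix with $n$ columns was known to be hard to approximate within $9/8-\varepsilon$, and to be approximable within $O(2^n)$. We show that the true threshold is polynomial. Approximation within $n^{1-\varepsilon}$ is NP-hard, even for matrices with at most $n^\varepsilon$ rows. For matrices of rank $r$, a deterministic polynomial-time algorithm achieves the factor $O(r^2n\log n)$. For $\{-1,0,1\}$-matrices with $m$ rows we prove hardness within $m^{1/2-\varepsilon}$, and the exponent $1/2$ is optimal.

## 1. Introduction

The linear discrepancy [LSV86] of $A\in\mathbb R^{m\times n}$ is
$$\operatorname{lindisc}(A)=\max_{w\in[0,1]^n}\ \min_{x\in\{0,1\}^n}\|A(w-x)\|_\infty .$$
Replacing $\ell_\infty$ by $\ell_p$ gives $\operatorname{lindisc}_p(A)$.

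### Previous results

Li and Nikolov [LN20] proved that computing $\operatorname{lindisc}$ is NP-hard and that the decision problem lies in $\Pi_2$. They gave a polynomial-time $2^{n+1}$-approximation, and conjectured that the factor can be made a function of $\min\{m,n\}$, or even of the rank.

Manurangsi [Man21] proved $\Pi_2$-hardness of approximation within $9/8-\varepsilon$. He asked to close the gap between $9/8$ and $2^n$, and in particular to prove hardness for every constant factor. Bennett and Ly [BL26] proved NP-hardness of approximating $\operatorname{lindisc}_p$ for $p>p_0\approx35.31$, with factors below $9/8$. To my knowledge, $9/8-\varepsilon$ and $O(2^n)$ were the best known bounds.

### New results

**Theorem 1 (hardness).** Fix $\varepsilon\in(0,1)$ and $p\in[1,\infty]$.

- **(a)** It is NP-hard to approximate $\operatorname{lindisc}_p$ within $n^{1-\varepsilon}$. This holds even for integer matrices with $m\le n^\varepsilon$ rows and entries of magnitude $O(n^5)$.
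- **(b)** Unless $\mathrm{FPT}=\mathrm W[1]$, there are no computable functions $f,g$ such that $\operatorname{lindisc}_p$ can be approximated within $f(m)\,n^{1-\varepsilon}$ in time $g(m)$ times a polynomial in the input size.

Part (b) refutes the conjecture of Li and Nikolov, for computable factors, unless $\mathrm{FPT}=\mathrm W[1]$.

**Theorem 2 (algorithm).** There is a deterministic polynomial-time algorithm that, given $A\in\mathbb Q^{m\times n}$ of rank $r$, outputs a number $U$ with
$$\operatorname{lindisc}(A)\le U\le O(r^2n\log 2n)\cdot\operatorname{lindisc}(A).$$
Given also a rational $w\in[0,1]^n$, it finds $x\in\{0,1\}^n$ with $\|A(w-x)\|_\infty\le U$.

The factor is always $O(n^3\log 2n)$. By Theorem 1, the exponent $1$ of $n$ is optimal among factors of the form $\operatorname{poly}(r)\cdot n^{c+o(1)}$, unless $\mathrm P=\mathrm{NP}$.

**Theorem 3 (bounded entries).** For every $\varepsilon\in(0,1/4)$, given $A\in\{-1,0,1\}^{m\times n}$, it is NP-hard to distinguish $\operatorname{lindisc}(A)\ge m^{1/2-\varepsilon}$ from $\operatorname{lindisc}(A)\le m^\varepsilon$. On the other hand, such matrices admit an $O(\sqrt m)$-approximation.

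Our reductions send yes-instances of an NP-complete problem to matrices of *large* linear discrepancy. In terms of many-one reductions, the gap version of "is $\operatorname{lindisc}(A)\le t$?" is therefore coNP-hard. We do not claim $\Pi_2$-hardness for these larger factors.

### A basic identity

All our lower bounds on linear discrepancy use the following observation. Let $a_1,\dots,a_n$ be the columns of $A$ and let $y$ be a linear functional. Define $z^y\in\{0,1\}^n$ by setting $z^y_j=1$ exactly when $y(a_j)<0$. Suppose $w_j=z^y_j$ whenever $y(a_j)\ne0$. Then every $x\in\{0,1\}^n$ satisfies
$$y\big(A(x-w)\big)=\sum_{j:\ x_j\ne z^y_j}|y(a_j)|. \tag{1}$$
Thus a good rounding of $w$ can differ from $z^y$ only on columns where $|y(a_j)|$ is small.

## 2. Proof of Theorem 1

For a list $B=(b_1,\dots,b_q)$ of nonzero vectors in $\mathbb Z^d$, put
$$\mu(B)=\max_{\|y\|_1\le1}\ \min_j|y\cdot b_j|,\qquad T=\max_j\|b_j\|_\infty .$$
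Note that $\mu(B)\le T$. We first express $\mu(B)$ as a linear discrepancy, up to a constant factor and a small additive error. We then show that $\mu(B)$ is hard to approximate.

### 2.1 From $\mu$ to linear discrepancy

Let $Q$ be a power of two. The matrix $A(B,Q)$ has $d+1$ rows and the following columns:

- one *main* column $a=(QT,0)$;
- the *helper* columns $2^\ell d_j^+$ and $2^\ell d_j^-$, where $d_j^\pm=(T,\pm b_j)$, for $j\in[q]$ and $0\le\ell\le\log_2Q+1$.

**Lemma 4.** With $\mu=\mu(B)$,
$$Q\mu/4\ \le\ \operatorname{lindisc}(A(B,Q))\ \le\ Q\mu/2+qT.$$

*Proof. Lower bound.* Let $y$ attain $\mu$, and consider the functional $\hat y=(0,y)$, which vanishes on $a$. Let $w$ equal $1/2$ on the main column and $z^{\hat y}$ on the helpers.

Given a binary $x$, let $W$ be the sum of the multipliers $2^\ell$ over the helpers on which $x$ and $w$ differ. By (1), the error $\|A(x-w)\|_\infty$ is at least $\mu W$. The first coordinate shows that it is also at least $T(Q/2-W)$. Use the first bound if $W\ge Q/4$, and the second otherwise.

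*Upper bound.* Fix $w$ and write
$$Aw=w_0a+\sum_j(\alpha_j^+d_j^++\alpha_j^-d_j^-),\qquad \alpha_j^\pm\in[0,4Q-1].$$
Every integer in $[0,4Q-1]$ is a subset sum of the multipliers. Rounding all the coefficients $\alpha_j^\pm$ to nearest integers costs at most $qT$. It therefore suffices to make $w_0$ integral at cost at most $Q\mu/2$, while moving the $\alpha_j^\pm$ within $[0,4Q-1]$.

For each coefficient, choose a direction $\sigma_j^\pm\in\{-1,1\}$ in which it can move a distance $Q$.

Suppose first that $\sigma_j^+=\sigma_j^-=\sigma$ for some $j$. Moving both coefficients by $\sigma\delta Q/2$ adds $\sigma\delta a$, for any $\delta\in[0,1]$. So we can round $w_0$ at no cost: down if $\sigma=1$, and up if $\sigma=-1$.

Otherwise, put $\sigma_j=\sigma_j^+=-\sigma_j^-$ for every $j$. The two available directions $\sigma_jd_j^+$ and $-\sigma_jd_j^-$ are then $(T,\sigma_jb_j)$ and $(-T,\sigma_jb_j)$, in some order. By the minimax theorem,
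$$\min_{\lambda\ge0,\ \sum\lambda_j=1}\Big\|\sum_j\lambda_j\sigma_jb_j\Big\|_\infty=\max_{\|y\|_1\le1}\min_j\ \sigma_j\,y\cdot b_j\le\mu .$$
Take a minimizing $\lambda$. Round $w_0$ to a nearest integer $x_0$ and put $\delta=w_0-x_0$. If $\delta\neq0$, add $Q|\delta|\lambda_j\,(\operatorname{sgn}(\delta)T,\ \sigma_jb_j)$ for every $j$. This restores the first coordinate exactly, and changes each other coordinate by at most $Q\mu/2$. ∎

### 2.2 Hardness of $\mu$

Let $G$ be a simple graph on $[N]$, let $2\le k\le N$, and let $\Gamma\ge1$ be an integer. Put
$$K=4N^2\Gamma,\qquad M=(N+2)K.$$
We work in $\mathbb Z^{k+1}$, with basis $e_0,\dots,e_k$. A *test* is one of the following pairs $(\ell,S)$:

- $(e_i,[N])$, for $i\in[k]$;
- $(e_i+Ne_j,\ \{u+Nv: u,v\text{ adjacent in }G\})$, for $1\le i<j\le k$.

The list $B$ consists of two types of vectors:

- **Type I:** $2NMe_0-he_i$, for $i\in[k]$ and all integers $h$ with $|h|\le M$.
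- **Type II:** $M\ell-he_0$, for each test $(\ell,S)$ and all integers $h$ such that $|h|\le2N(N+1)M$ and $|h-Ms|\ge K$ for every $s\in S$.

Thus $M\le q=O(N^7\Gamma)$ and $T\le2N(N+1)M\le M^2$.

**Lemma 5.** If $G$ has a $k$-clique, then $\mu(B)\ge2\Gamma$. Otherwise $\mu(B)\le1/2$.

*Proof.* Given a clique $v_1,\dots,v_k$, take $y=(1,v_1,\dots,v_k)$. Type I vectors have $|y\cdot b|\ge NM\ge K$. For each test we have $\ell\cdot y\in S$, so Type II vectors also have $|y\cdot b|\ge K$. Since $\|y\|_1\le2N^2$, we get $\mu(B)\ge2\Gamma$.

Conversely, suppose that $\|y\|_1\le1$ and $|y\cdot b|>1/2$ for all $b\in B$. We find a clique.

First, $|y_i|<2N|y_0|$ for all $i\in[k]$. Otherwise $2NMy_0=\xi y_i$ for some $\xi\in[-M,M]$, and an integer $h$ nearest to $\xi$ gives a Type I vector with $|y\cdot b|\le1/2$. In particular $y_0\ne0$. Put $z=y/y_0$.

Fix a test $(\ell,S)$, and let $h$ be an integer nearest to $M\ell\cdot z$. Then $|h|\le2N(N+1)M$ and $|y\cdot(M\ell-he_0)|\le1/2$. So $M\ell-he_0$ is not in $B$, which means that $|h-Ms|\le K-1$ for some $s\in S$. Hence
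$$|\ell\cdot z-s|<K/M=1/(N+2).$$

The first kind of test therefore gives $v_i\in[N]$ with $|z_i-v_i|<1/(N+2)$. For $i<j$, the second kind gives adjacent $u,v$ with
$$|(v_i+Nv_j)-(u+Nv)|<\frac{1+N+1}{N+2}=1 .$$
The two integers are equal. Since $(u,v)\mapsto u+Nv$ is injective on $[N]^2$, we have $(v_i,v_j)=(u,v)$. So $v_1,\dots,v_k$ are pairwise adjacent. ∎

### 2.3 Choice of parameters

Let $Q$ be the power of two in $[4qT,8qT)$, and let $A=A(B,Q)$. This matrix can be built in time $\operatorname{poly}(N,\Gamma)$. It satisfies
$$m=k+2,\qquad \Gamma\le n=O\big(N^7\Gamma\log(N\Gamma)\big),$$
and its entries have magnitude at most $2QT\le16n^5$. Lemmas 4 and 5, with $\|\cdot\|_\infty\le\|\cdot\|_p\le m\|\cdot\|_\infty$, give:

- if $G$ has a $k$-clique, then $\operatorname{lindisc}_p(A)\ge\Gamma Q/2$;
- otherwise, $\operatorname{lindisc}_p(A)\le mQ/2$.

The gap is at least $\Gamma/(2N)$. Put $c=\lceil10/\varepsilon\rceil$. We may assume that $N$ exceeds a constant depending on $\varepsilon$.

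For (a), take $\Gamma=N^c$. Then $N^c\le n\le N^{c+8}$. Hence $m\le n^\varepsilon$ and $n^{1-\varepsilon}\le N^{c-2}<\Gamma/(2N)$. An $n^{1-\varepsilon}$-approximation therefore decides Clique.

For (b), assume that $f$ takes positive integer values, and take $\Gamma=N_1^c$ with $N_1=Nf(k+2)$. Then $n\le N_1^{c+8}$, so
$$f(m)\,n^{1-\varepsilon}\le f(m)\,N_1^{c-2}<\Gamma/(2N).$$
The assumed algorithm would decide $k$-Clique in time $g'(k)N^{O(1)}$ for a computable $g'$. Since $k$-Clique is W[1]-complete [DF95], this proves Theorem 1. ∎

*Remark.* Bennett and Ly require the input to have full column rank. Appending the rows of $\frac1nI_n$ changes $\operatorname{lindisc}_p$ by at most $1$. So $n^{1-\varepsilon}$-hardness also holds for rational matrices of full column rank.

## 3. Proof of Theorem 2

Li and Nikolov showed that one-row matrices can be rounded greedily. We place each column in a *bundle* of nearly collinear columns, and round the bundle as a one-row matrix. The main work is to show that small linear discrepancy forces good bundles to exist.

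Delete all zero columns; the zero matrix is a trivial case. Write $L=\operatorname{lindisc}(A)>0$ and $\|\cdot\|=\|\cdot\|_\infty$. For numbers $c_j$ and an index set $J$, write $c(J)=\sum_{j\in J}c_j$.

### 3.1 Bundles

Fix a column $a_i$, the *pivot*. Let $u=a_i/\|a_i\|$, and let $\varphi$ be a signed coordinate functional with $\varphi(u)=1$. Write
$$a_j=c_ju+b_j,\qquad c_j=\varphi(a_j),\qquad h_j=\|b_j\|.$$
Negating $a_j$ and replacing $w_j,x_j$ by $1-w_j,1-x_j$ leaves $A(w-x)$ unchanged. So, while working with this pivot, we may negate and reorder columns to arrange
$$0\le c_1\le\dots\le c_n.$$
The pivot's new index is still called $i$. Note that $h_i=0$.

A *bundle* for $i$ is a set $J\subseteq[i]$ containing $i$. Define
$$\operatorname{gap}(J)=\max_{j\in J}\big(c_j-c(J\cap[j-1])\big),\qquad \operatorname{cost}(J)=\operatorname{gap}(J)+h(J).$$
We use the same definition of gap for other index sets, with $\operatorname{gap}(\emptyset)=0$. Let $\tau_i$ be the minimum cost of a bundle for $i$.

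**Lemma 6.** Given a bundle $J$ and $w\in[0,1]^J$, a greedy algorithm finds $x\in\{0,1\}^J$ with $\|\sum_{j\in J}(w_j-x_j)a_j\|\le\operatorname{cost}(J)$.

*Proof.* Start with $\rho=\sum_{j\in J}w_jc_j$ and process $J$ in decreasing order. If $\rho\ge c_j$, set $x_j=1$ and subtract $c_j$ from $\rho$. Otherwise set $x_j=0$. Both steps preserve the invariant
$$0\le\rho\le\operatorname{gap}(J)+c(\text{unprocessed indices}).$$
For the second step, this follows from $\rho<c_j\le\operatorname{gap}(J)+c(J\cap[j-1])$. The final error vector is $\rho u+\sum_{j\in J}(w_j-x_j)b_j$, with $0\le\rho\le\operatorname{gap}(J)$. ∎

**Lemma 7.** A bundle for $i$ of cost at most $6\tau_i$ can be found in polynomial time.

*Proof.* We use the standard scaling method for knapsack. Given $\lambda>0$, put $\tilde h_j=\lfloor nh_j/\lambda\rfloor$. For $\beta=0,\dots,n$, let $F_j(\beta)$ be the maximum of $c(J)$ over $J\subseteq[j]$ with $\operatorname{gap}(J)\le\lambda$ and $\tilde h(J)\le\beta$. Then $F_0=0$ and
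$$F_j(\beta)=\max\{F_{j-1}(\beta),\ c_j+F_{j-1}(\beta-\tilde h_j)\}.$$
The second option is allowed only if $\tilde h_j\le\beta$ and $c_j\le\lambda+F_{j-1}(\beta-\tilde h_j)$.

*Accept* $\lambda$ if $c_i\le\lambda+F_{i-1}(n)$. Every $\lambda\ge\tau_i$ is accepted. An accepted $\lambda$ yields a bundle with gap at most $\lambda$ and $h(J)\le2\lambda$, hence with cost at most $3\lambda$.

Start at $\lambda=c_i$, which is accepted, and halve until the first rejection. The last accepted value is less than $2\tau_i$. Considering the smallest index of a bundle shows that $\tau_i\ge\min_j(c_j+h_j)\ge\min_j\|a_j\|$. So the number of halvings is polynomial in the input size. ∎

Put
$$\Lambda=1+\ln(2n^2),\qquad D=9r\Lambda L.$$

**Proposition 8.** Every pivot satisfies $\tau_i\le29nD$.

*Proof of Theorem 2 from Proposition 8.* Use Lemma 7 to find a bundle $J_i$ for every column, and output $U=r\max_i\operatorname{cost}(J_i)$. By the proposition, $U=O(r^2n\Lambda)L$.

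Given $w$, move to a vertex of $\{w'\in[0,1]^n:Aw'=Aw\}$. It has at most $r$ fractional coordinates. While some coordinate $i$ is fractional, apply Lemma 6 to $J_i$. This makes all coordinates in $J_i$ integral and changes no others. After at most $r$ steps the vector is binary, and the total error is at most $U$. This works for every $w$, so $L\le U$. ∎

It remains to prove Proposition 8. The argument is existential and is not part of the algorithm.

### 3.2 An anticoncentration bound

**Lemma 9.** Let $g$ be uniformly distributed in the unit ball of an $r$-dimensional normed space. Let $g_0$ be a unit vector and $\Delta>0$. Suppose $f$ is continuous and $f(v+\lambda g_0)-f(v)\ge\lambda\Delta$ for all $v$ and all $\lambda\ge0$. Then, for $\eta>0$,
$$\Pr[\,|f(g)|\le\eta\,]\le r\eta/\Delta.$$

*Proof.* Choose coordinates in which $g_0$ is the last basis vector. Let $P$ be the projection of the ball onto the other coordinates, with $\operatorname{vol}P=1$ if $r=1$.

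The length of the chord above a point of $P$ is a nonnegative concave function, equal to $2$ at the origin. The region under its graph contains a cone with base $P$ and height $2$. So the ball has volume at least $2\operatorname{vol}(P)/r$. The set $\{|f|\le\eta\}$ meets each chord in length at most $2\eta/\Delta$. ∎

### 3.3 Filling one gap

For $t\le i$ with $c_t\ge2nD$, define
$$R_t=2D\sum_{k\ge t}\frac1{c_k}\ \le1 .$$

**Lemma 10.** For every such $t$ there is a nonempty $X\subseteq[t-1]$ with
$$c_t-2L\le c(X)\le2c_t,\qquad \sum_{j\in X}\frac{(h_j-R_tc_j)_+}{t-j}\le2D. \tag{2}$$

*Proof.* Call an index $k$ *long* if $k\ge t$, and *short* otherwise. We construct a functional $y$ for which (1) prevents long columns from cancelling each other. The short columns must then fill the gap below $c_t$.

**Step 1: a separated cluster of long columns.** For long $k$, put
$$p_k=\frac{b_k}{c_k},\qquad \omega_k=\frac1{c_k}+\frac1{nc_t}.$$
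Each weight $\omega_k$ is at least $1/(nc_t)$. Their sum is at most $2\sum_{k\ge t}1/c_k\le2n/c_t$.

Let $K$ be an inclusion-maximal set of long indices such that
$$i\in K\quad\text{and}\quad\max_{k\in K}\|p_k\|\le D\,\omega(K).$$
Such a set exists because $p_i=0$. Put $R=D\,\omega(K)\le R_t$, and put $\Delta_j=h_j-Rc_j$ for every $j$.

List the long indices outside $K$ as $k_1,k_2,\dots$ in nondecreasing order of $\|p_k\|$, and let $W_q=\omega_{k_1}+\dots+\omega_{k_q}$. By maximality, $K\cup\{k_1,\dots,k_q\}$ violates the defining inequality. So $\|p_{k_q}\|>R+DW_q$, and therefore
$$\Delta_{k_q}>c_{k_q}DW_q\ge DW_q/\omega_{k_q}.$$
For $q\ge2$ we have $\omega_{k_q}/W_q\le\ln(W_q/W_{q-1})$, and all ratios $W_q/W_1$ are at most $2n^2$. Hence
$$\sum_{k\text{ long},\ k\notin K}\frac1{\Delta_k}\le\frac\Lambda D. \tag{3}$$

**Step 2: choosing the functional.** Let $E$ be the column space of $A$ with the norm $\|\cdot\|$. For $g\in E^*$, define
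$$\theta(g)=\min_{k\in K}g(p_k),\qquad y=g-\big(g(u)+\theta(g)\big)\varphi .$$
Then $y(a_j)=g(b_j)-c_j\theta(g)$. In particular, $y(a_k)\ge0$ for all $k\in K$, with equality for some $k^*\in K$.

Choose $g$ uniformly from the unit ball of $E^*$. Since $|\theta(g)|\le R\le1$, the dual norm of $y$ is at most $3$.

The function $\theta$ is $R$-Lipschitz. So when $g$ moves along a unit functional $g_0$ with $g_0(b_j)=h_j$, the value $y(a_j)$ increases at rate at least $\Delta_j$. Lemma 9 gives
$$\Pr[\,|y(a_j)|\le\eta\,]\le r\eta/\Delta_j\qquad\text{whenever }\Delta_j>0.$$
Consider the two conditions
$$|y(a_k)|>3L\quad\text{for all long }k\notin K, \tag{4}$$
$$|y(a_j)|\ge\frac{(\Delta_j)_+}{3r\Lambda(t-j)}\quad\text{for all short }j. \tag{5}$$
By (3), condition (4) fails with probability at most $3rL\Lambda/D=1/3$. Condition (5) fails with probability at most $\sum_{j<t}1/(3\Lambda(t-j))\le1/3$. Fix a $g$ for which both hold.

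**Step 3: the short columns fill the gap.** Let $z=z^y$; it vanishes on $K$. For $\beta\in\{0,1\}$, let $X_\beta$ maximize $c(X_\beta)$ among the subsets of $\{j<t:z_j=\beta\}$ that satisfy $\sum_{j\in X_\beta}|y(a_j)|\le3L$. We claim that
$$c(X_0)+c(X_1)\ge c_t-2L. \tag{6}$$

If not, choose $\xi$ with
$$c(X_0)+L<\xi<c_t-c(X_1)-L.$$
Then $0<\xi<c_t\le c_{k^*}$, so $w=z+(\xi/c_{k^*})e_{k^*}$ lies in $[0,1]^n$. Take a binary $x$ with $\|A(x-w)\|\le L$, and let $F_\beta=\{j:z_j=\beta,\ x_j\ne z_j\}$.

Identity (1) gives $\sum_{j\in F_0\cup F_1}|y(a_j)|\le3L$. By (4), every long index in $F_0\cup F_1$ belongs to $K$, and hence to $F_0$. Thus $F_1$ contains only short indices, and $c(F_1)\le c(X_1)$. Applying $\varphi$ to $A(x-w)$ gives
$$|c(F_0)-c(F_1)-\xi|\le L.$$
If $F_0$ contains a long index, then $\xi\ge c_t-c(X_1)-L$. If it does not, then $\xi\le c(X_0)+L$. Both contradict the choice of $\xi$, which proves (6).

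Finally, let $X$ be a minimal subset of $X_0\cup X_1$ with $c(X)\ge c_t-2L$. It is nonempty because $c_t>2L$, and minimality gives $c(X)\le2c_t$. By (5) and $R\le R_t$, the sum in (2) is at most $3r\Lambda\cdot6L=2D$. ∎

### 3.4 Proof of Proposition 8

**Constructing blocks.** Define indices $i=t_0>t_1>\cdots$ as follows, writing $s_\nu=c_{t_\nu}$. If $s_\nu<2nD$, stop and put $\ell=\nu$. Otherwise, let $X$ be the set given by Lemma 10 for $t=t_\nu$. Let $t_{\nu+1}$ be the largest $j\in X$ with $c(X\cap[j-1])\le c_j$; the smallest element of $X$ has this property. Put
$$B_\nu=\{j\in X:j\ge t_{\nu+1}\}.$$

We have $\ell<n$, and the blocks $B_0,\dots,B_{\ell-1}$ lie in the disjoint ranges $[t_{\nu+1},t_\nu)$. They satisfy:

1. $s_{\nu+1}+c(B_\nu)\ge s_\nu-2L$, and $c(B_\nu)\ge s_{\nu+1}$.
2. $s_{\nu+1}+c(B_\nu\cap[j-1])\ge c_j$ for every $j\in B_\nu$.
3. $h(B_\nu)\le2D(t_\nu-t_{\nu+1})+2s_\nu R_{t_\nu}$.

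Property 1 follows from (2), from $c(X\setminus B_\nu)\le s_{\nu+1}$, and from $t_{\nu+1}\in B_\nu$. Property 2 is trivial for $j=t_{\nu+1}$. For larger $j$, it follows from $c(X\cap[j-1])>c_j$ and $c(X\setminus B_\nu)\le s_{\nu+1}$. Property 3 follows from (2), since $t_\nu-j\le t_\nu-t_{\nu+1}$ on $B_\nu$.

**Discarding redundant blocks.** Discard $B_\nu$ if $\nu+2\le\ell$ and $s_\nu,s_{\nu+2}$ lie in the same dyadic interval $[2^e,2^{e+1})$. The sequence $s_\nu$ is nonincreasing, so each dyadic interval contains $s_\nu$ for at most two kept blocks. Let $J$ consist of $i$ and all kept blocks.

**The gap of $J$.** Let $P_\nu=c(J\cap[t_\nu-1])$. We show by downward induction that
$$P_\nu\ge s_\nu-s_\ell-2L(\ell-\nu). \tag{7}$$
This is trivial for $\nu=\ell$. If $B_\nu$ is kept, it follows from $P_\nu=P_{\nu+1}+c(B_\nu)$ and property 1.

If $B_\nu$ is discarded, let $\kappa\le\ell$ be the last index with $s_\kappa$ in the same dyadic interval as $s_\nu$. Then $\kappa\ge\nu+2$ and $B_{\kappa-1}$ is kept. Therefore
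$$P_\nu\ge c(B_{\kappa-1})+P_\kappa\ge2s_\kappa-s_\ell-2L(\ell-\kappa).$$
Since $2s_\kappa>s_\nu$, this proves (7).

For $j=i$, apply (7) with $\nu=0$. For $j$ in a kept block $B_\nu$, combine (7) at $\nu+1$ with property 2. In both cases $c_j-c(J\cap[j-1])\le s_\ell+2nL$. Hence $\operatorname{gap}(J)\le3nD$.

**The value of $h(J)$.** By property 3 and the definition of $R_t$,
$$h(J)\le2nD+4D\sum_{k:\,c_k>0}\ \frac1{c_k}\sum_{\nu\text{ kept}:\ t_\nu\le k}s_\nu .$$
Each term of the inner sum is at most $c_k$, and at most two terms lie in any dyadic interval. The interval containing $c_k$ contributes at most $2c_k$, and all lower intervals together contribute at most $4c_k$. So $h(J)\le26nD$.

Thus $\operatorname{cost}(J)\le29nD$. This proves Proposition 8, and with it Theorem 2. ∎

## 4. Proof of Theorem 3

Write $\alpha$ for the independence number and $\chi$ for the chromatic number. We use four known results.

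- **Feige–Kilian [FK98], derandomized by Zuckerman [Zuc07].** For every $\delta\in(0,1/2)$, it is NP-hard to distinguish $N$-vertex graphs with $\chi\le N^\delta$ from those with $\alpha\le N^\delta$. This is the gap established in their proofs of hardness for chromatic number. They work with the fractional chromatic number, which is within a factor $1+\ln N$ of $\chi$.
- **Gallai–Milgram [GM60].** The vertices of any orientation of a graph can be partitioned into at most $\alpha$ directed paths.
- **Hoffman–Kruskal [HK56].** If $C$ is the incidence matrix of a directed graph and $\xi$ is a real vector, there is an integer vector $\xi'$ with $\lfloor\xi\rfloor\le\xi'\le\lceil\xi\rceil$ and $\|C(\xi-\xi')\|_\infty\le1$. This is a consequence of total unimodularity.
- **Spencer [Spe85], with [LSV86].** A matrix with $m$ rows, at most $m$ columns and entries in $[-1,1]$ has linear discrepancy $O(\sqrt m)$.

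We also need a variant of the floating-variable argument of Beck and Fiala [BF81].

**Lemma 11.** Let $f_0=0,f_1,\dots,f_q\in\mathbb R^N$ satisfy $\sum_k\|f_k-f_{k-1}\|_\infty\le\lambda$, where $\lambda>0$. For every $w\in[0,1]^N$ there is a binary $x$ with $|f_k\cdot(x-w)|\le2\lambda\log_2(2N)$ for all $k$.

*Proof.* Suppose the current vector has $j\ge1$ fractional coordinates. Mark $f_0$. Scan the list, and mark a vector whenever its distance from the last marked one exceeds $2\lambda/j$. Fewer than $j/2$ vectors other than $f_0$ are marked.

Keep the integral coordinates fixed, and preserve the inner products with the marked vectors. Move to a vertex of the resulting section of the cube. Fewer than $j/2$ coordinates remain fractional. The move has $\ell_1$-norm at most $j$, so the inner product with each $f_k$ changes by at most $2\lambda$. At most $\log_2(2N)$ such rounds are needed. ∎

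Let $G$ have $N$ vertices, where $N\ge2$ is a power of two, and let $H$ be the $N\times N$ Sylvester–Hadamard matrix. Let $G'$ consist of two disjoint copies of $G$. The matrix $A_G$ has $m=2N$ rows, indexed by the vertices of $G'$. Its columns are:

- the $N$ columns of $\hat H=\begin{pmatrix}H\\-H\end{pmatrix}$;
- $2m^2$ copies of $e_u-e_v$ for each edge $uv$ of $G'$, with a fixed order of the endpoints.

**Lemma 12.**
$$\frac{\sqrt N}{12e\,\chi(G)}\ \le\ \operatorname{lindisc}(A_G)\ \le\ O\big(\alpha(G)\log^2m\big).$$

*Proof. Upper bound.* Fix $w$. The total weight on the copies of an edge lies in $[0,2m^2]$, so it can move by $m^2$ in at least one direction. Choose such a direction. Orient the edge as $u\to v$ if this move adds nonnegative multiples of $e_v-e_u$. Partition $G'$ into at most $2\alpha(G)$ directed paths.

For each path, list the averages of the rows of $\hat H$ over its first $k$ vertices, for $k=1,2,\dots$. Do the same for its last $k$ vertices. Concatenate all these lists. The $k$th vector of each list is within $2/k$ of its predecessor, so the total variation is at most $8\alpha(G)(1+\ln m)$.

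By Lemma 11, we can round the Hadamard coordinates so that the error vector $\eta\in\mathbb R^m$ has all prefix and suffix averages on all paths in $[-t,t]$, where $t=O(\alpha(G)\log^2m)$. We may take $t\le N$, because $\|\eta\|_\infty\le N$.

On a path $v_1\to\dots\to v_\ell$, put
$$S_k=\sum_{j\le k}\eta_{v_j},\qquad S'_k=\max\{-tk,\ S_\ell-t(\ell-k)\}.$$
The bounds on the averages give $S'_0=0$, $S'_\ell=S_\ell$ and $0\le S_k-S'_k\le2tk\le m^2$. So we may use the edge columns to add $(S_k-S'_k)(e_{v_{k+1}}-e_{v_k})$ for each $1\le k<\ell$. The error at $v_k$ becomes $S'_k-S'_{k-1}\in[-t,t]$.

Finally, round the edge totals to integers by Hoffman–Kruskal. This adds error at most $1$.

*Lower bound.* We first use the volume argument of [LSV86]. Let $\rho=\operatorname{lindisc}_1(H)$, attained at $w^H$. The set $H[0,1]^N$ has volume $N^{N/2}$. It is covered by $2^N$ balls of $\ell_1$-radius $\rho$, each of volume $(2\rho)^N/N!\le(2e\rho/N)^N$. Hence $\rho\ge N^{3/2}/(4e)$.

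Let $\kappa$ be a proper colouring of $G$ with colours $1,\dots,\chi$, and put $y=(\kappa,\kappa)$. Then $\|y\|_1\le m\chi$. Also, $y$ vanishes on the columns of $\hat H$ and has absolute value at least $1$ on every edge column.

Let $w$ equal $w^H$ on the Hadamard columns and $z^y$ on the edge columns. Let $x$ round $w$ with error at most $L=\operatorname{lindisc}(A_G)$. By (1), $x$ differs from $w$ on at most $m\chi L$ edge columns. Each has $\ell_1$-norm $2$. Writing $x^H$ for the Hadamard part of $x$, we get
$$2\rho\le\|\hat H(x^H-w^H)\|_1\le mL+2m\chi L\le6N\chi L.$$
This gives the lower bound. ∎

*Proof of Theorem 3.* Take a graph from the Feige–Kilian–Zuckerman gap problem with $\delta=\varepsilon/2$. Pass to an induced subgraph $G$ whose order $N$ is the largest possible power of two. Neither $\alpha$ nor $\chi$ increases, and $m=2N$ exceeds the original order. So either $\chi(G)\le m^{\varepsilon/2}$ or $\alpha(G)\le m^{\varepsilon/2}$. For large $m$, Lemma 12 gives $\operatorname{lindisc}(A_G)\ge m^{1/2-\varepsilon}$ in the first case and $\operatorname{lindisc}(A_G)\le m^\varepsilon$ in the second.

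For the approximation, a nonzero $\{-1,0,1\}$-matrix has linear discrepancy at least $1/2$: take $w=e_j/2$ for a nonzero column $j$. It also has linear discrepancy $O(\sqrt m)$: reduce to at most $m$ fractional coordinates as in Section 3.1, and apply Spencer's bound. Outputting this upper bound is an $O(\sqrt m)$-approximation. ∎

Li and Nikolov also asked whether linear discrepancy can be much smaller than hereditary discrepancy when the entries are bounded. Lemma 12 answers this for entries in $\{-1,0,1\}$.

**Corollary 13.** For infinitely many $m$, there is a $\{-1,0,1\}$-matrix with $m$ rows, linear discrepancy $O(\log^2m)$, and hereditary discrepancy at least $\sqrt{m/2}$.

*Proof.* Take $A_G$ with $G$ complete. It contains $H$ as a submatrix, and $\|Hx\|_\infty\ge\|Hx\|_2/\sqrt N=\sqrt N$ for all $x\in\{-1,1\}^N$. ∎

## 5. Remaining questions

For unrestricted rank, the best polynomial-time factor now lies between $n^{1-\varepsilon}$ and $O(n^3\log n)$, assuming $\mathrm P\ne\mathrm{NP}$. We have not determined its exponent. We also leave open whether large factors are $\Pi_2$-hard, and whether Theorem 3 holds for $\{0,1\}$-matrices.
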